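\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\G}{\mathsf{G}}
\renewcommand{\H}{\mathsf{H}}
\renewcommand{\L}{\mathsf{L}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\W}{\mathsf{W}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Polar Actions and Positive Intermediate Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fang, Grove and Thorbergsson proved that a closed simply connected positively curved manifold with a polar action of cohomogeneity at least two is diffeomorphic to a rank one symmetric space. We show that this rigidity persists under positive intermediate Ricci curvature, $\Ric_k>0$, for $k$ as large as a third of the dimension. It suffices that the cohomogeneity is at least $\max\{3,2k-1\}$ and that the principal orbits have dimension at least $k$. For irreducible actions the diffeomorphism is equivariant. For polar torus actions the classification extends to within an additive constant of half the dimension, where it fails.
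\end{abstract}

\maketitle

A central aim in the study of positively curved manifolds is to recognize the compact rank one symmetric spaces from their isometries. One of the most complete results of this kind concerns \emph{polar actions}, the isometric actions whose orbits are all met orthogonally by a submanifold, called a \emph{section}. By the work of Fang, Grove and Thorbergsson \cite{FGT}, a polar action of cohomogeneity at least two on a closed simply connected positively curved manifold is smoothly equivalent to a polar action on a rank one symmetric space.

We ask how much curvature this rigidity requires. A manifold $M^n$ has \emph{positive $k$-th intermediate Ricci curvature}, $\Ric_k>0$, if
$$\sec(x,y_1)+\dots+\sec(x,y_k)>0$$
for all orthonormal vectors $x,y_1,\dots,y_k$. The condition becomes weaker as $k$ grows, from positive sectional curvature at $k=1$ to positive Ricci curvature at $k=n-1$. Already $k=2$ allows negative sectional curvatures, and holds for metrics on $\Sph^3\times\Sph^3$ and $\Sph^7\times\Sph^7$ (see \cite{Mo,DDGR}). For $k\ge\lfloor n/2\rfloor+2$ there is no bound on the Betti numbers \cite{RW}. The classification results closest to ours are those of Mouill\'e \cite{Mo} and Kennard and Mouill\'e \cite{KM} on maximal symmetry rank. When $k\ge3$, they assume that the topology in low degrees is already that of the model space.

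Throughout, \emph{groups acting polarly are compact and connected, and act nontrivially}. Our main result is the following.

\begin{main}\label{A}
Let $M$ be a closed simply connected polar $\G$ manifold with $\Ric_k>0$ and cohomogeneity $r\ge\max\{3,2k-1\}$. If the principal orbits have dimension at least $k$, then $M$ is diffeomorphic to a sphere or to a complex or quaternionic projective space.

The assumption on the principal orbits holds automatically unless $\G$ fixes a submanifold of codimension at most $2k-2$. It can be omitted if $k\le2$.
\end{main}

Thus $k$ may be as large as $(n+1)/3$. Some lower bound on the cohomogeneity is needed. For instance, $\G_2/\mathsf{SO}(4)$ has $\Ric_3>0$, and its isotropy action is polar with six dimensional principal orbits.

The proof produces a linear action with the same isotropy groups as the given one. In many cases the two actions are equivalent. To state this, we call the codimension one faces of the orbit space its \emph{walls}. Their angles define a Coxeter diagram.

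\begin{main}\label{B}
Let $M$ be a closed simply connected polar $\G$ manifold with $\Ric_k>0$ and cohomogeneity $r\ge\max\{3,2k-1\}$. Suppose that the walls have no common point, as is the case when $\G$ has no fixed points. Then the action is equivariantly diffeomorphic to a polar action on a compact rank one symmetric space in each of the following cases:
\begin{enumerate}
\item the action is irreducible, i.e., its Coxeter diagram is connected;
\item all orbits have dimension at least $k$;
\item $k\le3$.
\end{enumerate}
\end{main}

For tori the range of $k$ can be enlarged.

\begin{main}\label{C}
Let $M$ be closed and simply connected with $\Ric_k>0$, and suppose that $\T^d$ acts effectively and polarly with cohomogeneity $r\ge3$. If $k\le\min\{r-1,d-2\}$, then $M$ is diffeomorphic to a compact rank one symmetric space.
\end{main}

When $r=d=n/2$, this covers all $k\le n/2-2$. The conclusion is false for $k=n/2+1$, as the product metric on $\CP^a\times\CP^a$ shows.

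\smallskip

In cohomogeneity at least three, curvature enters \cite{FGT} in two places. Concavity of distance functions determines the orbit space, and Wilking's theorem on dual foliations \cite{Wi2} shows that the chamber system of the action is connected. The rest of that work, which we use as it stands, classifies polar manifolds with these two properties. Neither curvature argument applies when $k>1$, and we replace them in three steps.

The first step concerns reflection groups. It combines Wilking's connectedness lemma with Poincar\'e duality in the chamber.

\begin{main}\label{D}
Let $C$ be a chamber of a finite reflection group acting isometrically on a closed simply connected manifold $\Sigma^r$ with $\Ric_k>0$, where $r\ge\max\{2,2k-1\}$. Then the intersection of any proper subfamily of the walls includes into $C$ by an integral homology equivalence. In particular, there are at most $r+1$ walls.
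\end{main}

The bound on $r$ is optimal for $k\ge3$. The product $\Sph^{k-1}\times\Sph^{k-1}$ has $\Ric_k>0$, and the chamber of its coordinate reflections has $r+2$ walls.

Theorem \ref{D} says nothing about the homology of $C$ itself in degrees below $k$. The second step removes this homology by using the curvature in the direction of the orbits. We show that certain partial volumes of the orbits are logarithmically concave. This forces the orbit space to be a disc and the chamber system to be connected. The underlying inequality along a geodesic is due to Verdiani and Ziller \cite{VZ}; for the full volume of the leaves of a polar foliation see also \cite{LR}.

At this point the faces of the orbit space are known to be acyclic, but the small ones are not known to be discs. The third step shows that this does not affect the diffeomorphism type. It involves no curvature.

\begin{main}\label{E}
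Let $M$ be a closed simply connected polar $\G$ manifold of cohomogeneity at least three, with finite Coxeter group and connected chamber system. Suppose that the orbit space and the intersection of every proper subfamily of its walls are acyclic. Then $M$ is diffeomorphic to a sphere or to a complex or quaternionic projective space.
\end{main}

We do not know whether the diffeomorphism in Theorem \ref{A} can always be chosen equivariant, or whether the assumption on the principal orbits is needed for $k\ge3$. Nor do we claim that the bound $2k-1$ is optimal in that theorem.

\smallskip

The paper has six sections. Section \ref{prelim} collects the results we quote. The three steps are carried out in Sections \ref{mirrors}, \ref{volumes} and \ref{cobordism}. They are combined in Section \ref{class} to prove Theorems \ref{A} and \ref{B}, and Section \ref{tori} treats torus actions.

\section{Preliminaries}\label{prelim}

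Homology has integer coefficients. Let $M^n$ be a closed simply connected polar $\G$ manifold of cohomogeneity $r$, with principal orbits $\G/\H$ of dimension $d=n-r$. Sections are totally geodesic, and slice representations are polar. Since $M$ is simply connected, the action is \emph{Coxeter polar}: there are no exceptional orbits, and a closed chamber of a section meets each orbit exactly once (see \cite{AT,GZ}).

We denote by $\Sigma$ the \emph{universal cover} of a section, and by $\W$ the orbifold fundamental group of $M/\G=\Sigma/\W$. The space $M/\G$ is simply connected and its local groups are Weyl groups, so $\W$ is generated by reflections.

For a reflection group $\W$ on a simply connected manifold $\Sigma$, the following holds (see \cite{D2}, Section 10.1).

\begin{itemize}
\item A closed chamber $C$ is a manifold with corners, and meets each $\W$ orbit exactly once.
\item The reflections $s_i$, $i\in I$, in the \emph{walls} $F_i=C\cap\Sigma^{s_i}$ are Coxeter generators of $\W$.
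\item The stabilizer of $p\in C$ is the subgroup $\W_J$ generated by the $s_j$, $j\in J$, where $J=\{j: p\in F_j\}$. We call $J$ the \emph{type} of $p$.
\end{itemize}

\noindent We put $m=|I|$, and for $J\subset I$ we write
$$F_J=\bigcap_{j\in J}F_j,\qquad F^J=\bigcup_{j\in J}F_j,\qquad F_\emptyset=C.$$
The \emph{face} $F_J$ is empty or totally geodesic of codimension $|J|$. Its interior consists of the points of type $J$.

In the polar case we call $\W$ the \emph{Coxeter group} of the action. We regard $C$ both as a subset of $M$ and as the orbit space. In all cases considered below the walls are connected (cf.\ Lemma \ref{mirror}), and we assume this from now on. The isotropy group is then $\H$ on the interior of $C$, and a fixed group $\L_i$ on the interior of $F_i$. The structure of polar representations gives the following (see \cite{Da,GZ} and \cite{FGT}, Section 3).

\begin{itemize}
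\item Each $\L_i/\H$ is a sphere of positive dimension. This dimension is the \emph{multiplicity} of the reflections conjugate to $s_i$.
\item The isotropy group at a point of type $J$ is the group $\L_J$ generated by $\H$ and the $\L_j$, $j\in J$. The dimension of $\L_J/\H$ is the sum of the multiplicities of the reflections in $\W_J$.
\end{itemize}

\noindent In particular, if $S\subset J$ and $F_J\neq\emptyset$, then
\begin{equation}\label{dim}
\dim\L_J/\L_S\ \ge\ \#\{\text{reflections in }\W_J-\W_S\}\ \ge\ |J-S|.
\end{equation}
The action is called \emph{primitive} if the groups $\L_i$ generate $\G$. This is equivalent to the connectedness of its chamber system.

\smallskip

We will use four known results. The first is due to Wilking (\cite{Wi1}, Theorem 2.1 and Remark 2.4), and its last clause for $k>1$ to Mouill\'e \cite{Mo}.

\begin{thm}[Connectedness]\label{conn}
Let $N$ be a closed connected totally geodesic submanifold of codimension $c$ in a closed $n$-manifold with $\Ric_k>0$. Then the inclusion is $(n-2c+2-k)$-connected. If $N$ is fixed by a nontrivial isometric circle action, the inclusion is $(n-2c+3-k)$-connected.
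\end{thm}

A \emph{reflection orbifold} is an orbifold locally modeled on finite linear reflection groups. It is a manifold with corners, and each codimension two stratum is labeled by half the order of its dihedral group. By \emph{polar data} on it we mean an assignment of closed subgroups of $\G$ to the strata which, near each point, agrees with the isotropy groups along the chamber of a Coxeter polar representation of the group at that point. The next result is Theorem A of Grove and Ziller \cite{GZ}, together with the extension theorem of Mendes \cite{Me}.

\begin{thm}[Reconstruction]\label{recon}
Polar data on a compact connected reflection orbifold $Q$ are realized by a closed Coxeter polar $\G$ manifold with chamber $Q$, which is unique up to equivariant diffeomorphism. Every orbifold metric on $Q$ is induced by a polar metric on this manifold.
\end{thm}

The following is due to Davis. For (a) see \cite{D1}, Section 17, and \cite{D3}, Section 1. Part (b) is a special case of \cite{D3}, Theorem 1.2, whose condition on four dimensional faces holds here by Cerf's theorem $\Gamma_4=0$. See also \cite{Wm1}.

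\begin{thm}[Corners]\label{corners}
{\rm(a)} Label the codimension two strata of a compact manifold with faces so that the labels define a finite Coxeter group along every stratum. Then it carries a smooth reflection orbifold structure with these labels, unique up to isotopy.

{\rm(b)} Two reflection orbifolds with isomorphic labeled nerves are diffeomorphic if all their faces, with corners rounded, are diffeomorphic to discs.
\end{thm}

Finally we need the classification of \emph{chamber connected polar spherical space forms} in \cite{FGT}. As explained in the introduction and in Section 3 there, it makes no assumption on the curvature of the ambient manifold.

\begin{thm}[Fang, Grove and Thorbergsson]\label{fgt}
Let $N$ be a closed simply connected polar $\G$ manifold of cohomogeneity at least three. If the sections have constant curvature one and the action is primitive, then it is equivariantly diffeomorphic to a linear polar action on a sphere or on a complex or quaternionic projective space.
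\end{thm}

\section{Mirrors and Faces}\label{mirrors}

In this section $\Sigma^r$ is any closed simply connected manifold with $\Ric_k>0$, $k<r$, and $\W$ is a finite group generated by isometric reflections.

This includes the case of a polar manifold with $\Ric_k>0$ and cohomogeneity $r>k$. Indeed, its sections inherit $\Ric_k>0$ and hence have positive Ricci curvature. So $\Sigma$ is compact by Myers' theorem, and $\W$ is finite.

Our first aim is to transfer the connectivity of a single mirror to an arbitrary union of walls. The alternating sum in the proof comes from Davis' computation of $H_*(\Sigma)$ in \cite{D2}, Chapter 8.

\begin{lem}[Mirror]\label{mirror}
For every nonempty $J\subset I$, we have $H_q(C,F^J)=0$ for $q\le r-k$. In particular, each wall is connected, and if $I\neq\emptyset$ then $H^q(C)=0$ for $q\ge k$.
\end{lem}

\begin{proof}
Triangulate $C$ so that the faces are subcomplexes, and extend the triangulation to $\Sigma$ by $\W$. Let $\ell$ be the word length in $\W$, and let $\chi:\W\to\{0,1\}$ be the characteristic function of $\W_{I-J}$. We define maps of simplicial chain complexes
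$$\alpha:C_*(C,F^J)\to C_*(\Sigma),\qquad \beta:C_*(\Sigma)\to C_*(C,F^J)$$
by setting, for a simplex $\tau$ of $C$,
$$\alpha[\tau]=\sum_{w\in\W_J}(-1)^{\ell(w)}w\tau,\qquad \beta(w\tau)=\chi(w)[\tau].$$
The map $\alpha$ is well defined, since the sum vanishes when $\tau$ is fixed by some $s_j$, $j\in J$. The map $\beta$ is well defined, since the stabilizer of $\tau$ lies in $\W_{I-J}$ whenever $[\tau]\ne0$. Both are chain maps, and $\beta\alpha$ is the identity because $\W_J\cap\W_{I-J}$ is trivial.

Fix $j\in J$, and let $\Lambda$ be a codimension one component of $\Sigma^{s_j}$. If $\beta(w\tau)\neq0$, the stabilizer of $w\tau$ lies in $\W_{I-J}$ and so does not contain $s_j$. Thus $\beta$ vanishes on $C_*(\Lambda)$, and the identity of $H_q(C,F^J)$ factors through $H_q(\Sigma,\Lambda)$. By Theorem \ref{conn}, this group is zero for $q\le r-k$.

The walls are connected since $r-k\ge1$. The last claim follows from the duality $H^q(C)\cong H_{r-q}(C,F^I)$.
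\end{proof}

The following formal lemma passes between unions and intersections.

\begin{lem}[Intersection]\label{mv}
Let $T\subset I$ be nonempty and $0\le a\le\infty$. Assume that $H_q(C,F^K)=0$ for all $q\le a$ and all nonempty $K\subsetneq T$.
\begin{enumerate}
\item If $J\neq\emptyset$ and $K$ are disjoint and $J\cup K\subsetneq T$, then $H_q(C,F_J\cup F^K)=0$ for $q\le a-|J|+1$.
\item For $q\le a$, the group $H_q(C,F^T)$ embeds in $H_{q-|T|+1}(C,F_T)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $i\notin J\cup K$ put $A=F_J\cup F^K$ and $B=F^{K\cup\{i\}}$. Then
$$A\cup B=F_J\cup F^{K\cup\{i\}},\qquad A\cap B=F_{J\cup\{i\}}\cup F^K,$$
and we have the Mayer--Vietoris sequence
\begin{multline*}
H_q(C,A)\oplus H_q(C,B)\to H_q(C,A\cup B)\\
\xrightarrow{\ \partial\ }H_{q-1}(C,A\cap B)\to H_{q-1}(C,A)\oplus H_{q-1}(C,B).
\end{multline*}
Claim (1) is the hypothesis when $|J|=1$, and follows in general from this sequence by induction on $|J|$.

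Now let $J\cup K\cup\{i\}=T$ with $J\ne\emptyset$. By (1), the map $\partial$ is injective for $q\le a-|J|+1$. Start with $|J|=1$, and move the remaining $|T|-1$ indices into $J$ one at a time. The composition of these injections proves (2).
\end{proof}

\begin{prop}[Duality]\label{duality}
Suppose that $H_q(C,F^J)=0$ for all $q\le r/2$ and all nonempty $J\subset I$. Then $H_*(C,F_J)=0$ for all $J\subsetneq I$.
\end{prop}

\begin{proof}
Let $\emptyset\ne J\ne I$. The boundary of the orientable manifold $C$ is the union of the topological manifolds $F^J$ and $F^{I-J}$, which meet along their common boundary. Hence
$$H^q(C,F^J)\cong H_{r-q}(C,F^{I-J}).$$
The left side vanishes for $q\le r/2$ by the universal coefficient theorem, and the right side vanishes for $q\ge r/2$. So $H_*(C,F^J)=0$. Now apply Lemma \ref{mv}(1) with $T=I$, $a=\infty$ and $K=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
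The assumption gives $k<r$ and $r-k\ge\lfloor r/2\rfloor$. By Lemma \ref{mirror}, Proposition \ref{duality} applies. In particular, $F_J$ is nonempty when $|J|=m-1$, and so $m-1\le r$.
\end{proof}

\section{Orbit Volumes and Primitivity}\label{volumes}

In this section $M$ is a closed simply connected polar $\G$ manifold with $\Ric_k>0$ and cohomogeneity $r>k$.

Let $\L\supset\H$ be a closed subgroup of $\G$ of codimension $c\ge1$. The set
$$O=\{p\in C:\G_p\subset\L\}$$
is open in $C$. Since $C$ meets each orbit once, there is a well defined equivariant map
$$\varphi:\G O\to\G/\L,\qquad\varphi(gp)=g\L .$$
A small slice at $p\in O$ is obtained by applying $\G_p$ to a neighborhood of $p$ in $C$, so $\varphi$ is constant on it. By the slice theorem, $\varphi$ is a smooth submersion. We choose an invariant metric on $\G/\L$, with volume form $\pm\omega$, and put
$$u=\log|\varphi^*\omega|.$$
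This is a smooth $\G$ invariant function on the open set $\G O$. For $p\in O$, the space $E_p=(\ker d\varphi_p)^\perp$ has dimension $c$. It is tangent to the orbit, and hence perpendicular to $T_p\Sigma$.

The following is the form we need of the concavity of volumes in \cite{VZ}, Section 2. We include the short computation.

\begin{lem}[Convexity]\label{convex}
Let $p\in O$, let $x\in T_p\Sigma$ be a unit vector, and let $e_1,\dots,e_c$ be an orthonormal basis of $E_p$. Then
$$\Hess u(x,x)\ \ge\ \sum_{a=1}^c\sec(x,e_a).$$
\end{lem}

\begin{proof}
By continuity we may assume that $p$ is interior to $C$. Let $\gamma$ be the geodesic with $\gamma'(0)=x$. The tangent spaces of the orbits along $\gamma$ are the normal spaces of the section, so they form a parallel bundle $\nu$. The action fields $X^*$, $X\in\mathfrak g$, are Jacobi fields along $\gamma$ and span $\nu$. They satisfy $(X^*)'=SX^*$, where $S$ is, up to sign, the shape operator of the orbit. Thus $S$ is symmetric, and
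$$S'+S^2+R=0,\qquad R=R(\,\cdot\,,\gamma')\gamma'.$$

Let $\eta_1,\dots,\eta_c$ be a basis of $(\mathfrak g/\mathfrak l)^*$, and let $Z_a$ be the field along $\gamma$ dual to $\varphi^*\eta_a$. We choose the basis so that $Z_a(0)=e_a$. The field $Z_a$ lies in $\nu$, and $\langle Z_a,X^*\rangle=\eta_a(X)$ is constant for every $X$. Therefore $Z_a'=-SZ_a$.

Up to an additive constant, $u\circ\gamma=\frac12\log\det\Gamma$, where $\Gamma_{ab}=\langle Z_a,Z_b\rangle$. We have
$$\Gamma'_{ab}=-2\langle SZ_a,Z_b\rangle,\qquad
\Gamma''_{ab}=2\langle RZ_a,Z_b\rangle+6\langle SZ_a,SZ_b\rangle .$$
Since $\Gamma(0)$ is the identity,
\begin{align*}
(u\circ\gamma)''(0)&=\tfrac12\tr\Gamma''-\tfrac12\tr(\Gamma'\Gamma')\\
&=\sum_a\langle Re_a,e_a\rangle+3\sum_a|Se_a|^2-2\sum_{a,b}\langle Se_a,e_b\rangle^2
\ \ge\ \sum_a\langle Re_a,e_a\rangle.\qedhere
\end{align*}
\end{proof}

We apply this in two ways. When $c<k$, the right side in Lemma \ref{convex} need not be positive. Its trace over the section, however, is positive for every $c$. This replaces the dual foliation theorem.

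\begin{thm}[Primitivity]\label{prim}
The chamber has at least one wall, and the groups $\L_i$ generate $\G$.
\end{thm}

\begin{proof}
Let $\L$ be the closure of the group generated by $\H$ and all the $\L_i$, and suppose that $\L\neq\G$. Then $c\ge1$ and $O=C$, so $u$ is smooth on all of $M$. It attains its maximum at some $p\in C$. For an orthonormal basis $x_1,\dots,x_r$ of $T_p\Sigma$, Lemma \ref{convex} gives
$$0\ \ge\ \sum_{i=1}^r\Hess u(x_i,x_i)\ \ge\ \sum_{a=1}^c\Big(\sum_{i=1}^r\sec(e_a,x_i)\Big).$$
Each inner sum is positive because $r\ge k$. This contradiction shows that $\L=\G$. Since $\H\ne\G$, it follows that $I\neq\emptyset$.

It remains to dispense with the closure. Let $\L'$ be the connected Lie subgroup generated by the identity components $\L_i^0$. It is normalized by $\H$ and contains $\H^0$, and $\L_i=\H\L_i^0$. So $\L'$ has finite index in the group generated by the $\L_i$, and is dense in $\G$. Its Lie algebra is therefore an ideal with central complement, which gives $\L'\supset[\G,\G]$. The image of $\L'$ in the torus $\G/[\G,\G]$ is a finite product of subtori, and hence closed. Thus $\L'=\G$.
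\end{proof}

When $c\ge k$, the function $u$ is strictly convex along the section. This replaces the soul construction.

\begin{prop}[Disc]\label{disc}
Let $F=F_J$ be a connected face with nonempty boundary, and suppose that $\dim\G/\L_J\ge k$. Then $F$, with corners rounded, is diffeomorphic to a disc. In particular, $C$ is a disc if $d\ge k$.
\end{prop}

\begin{proof}
Take $\L=\L_J$. The interior $F^\circ$ of $F$ lies in $O$ and is totally geodesic. By Lemma \ref{convex}, $u$ has positive definite Hessian on $F^\circ$.

Let $X_1,\dots,X_c\in\mathfrak g$ represent a basis of $\mathfrak g/\mathfrak l$. On $F^\circ$, the function $e^{-2u}$ is a constant multiple of $\det\langle X_a^*,X_b^*\rangle$. This determinant is continuous on $F$. It vanishes on $\partial F$, where the orbits have smaller dimension by \eqref{dim}. So $u\to\infty$ at $\partial F$. All critical points of $u$ on $F^\circ$ are nondegenerate minima. Hence there is exactly one, and $\{u\le b\}$ is a disc for large $b$.

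Choose a vector field $\xi$ on $F$ which at each boundary point lies in the interior of the tangent cone. There are $\delta>0$ and a compact set $A\subset F^\circ$ with the following property: for $p\in F^\circ$ near $\partial F$, the geodesic $\exp(t\xi_p)$, $0\le t\le\delta$, stays in $F^\circ$ and ends in $A$. Convexity gives
$$du(\xi_p)\le\frac1\delta\big(\max\nolimits_Au-u(p)\big).$$
Thus $du(\xi)\le-1$ on $\{u\ge b\}$ for large $b$. The flow lines of $\xi$ make this set, together with $\partial F$, a collar between $\partial F$ and $\{u=b\}$. This proves the claim.
\end{proof}

\section{Acyclic Chambers and Cobordism}\label{cobordism}

In this section we prove Theorem \ref{E}. So $M$ is closed and simply connected, $r\ge3$, $\W$ is finite, the action is primitive, and
\begin{equation}\label{acyclic}
F_J\text{ is acyclic for every }J\subsetneq I.
\end{equation}
We will join $M$ to a polar spherical space form by an h-cobordism on which $\G$ acts. The idea is close to the classical way of recognizing a homotopy sphere with a circle action whose fixed point set has codimension two (cf.\ \cite{MY}). For torus manifolds, Wiemeler \cite{Wm2} has shown that acyclic faces can be replaced by contractible ones without changing the homeomorphism type.

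Note that $C$ is contractible, being simply connected and acyclic. Fix an index $0\in I$. The face $F_{I-\{0\}}$ is a compact acyclic manifold of dimension $r-m+1$ with boundary $F_I$. So there are two possibilities:
\begin{itemize}
\item $m=r+1$ and $F_I=\emptyset$, or
\item $m\le r$ and $F_I$ is a homology sphere of dimension $r-m$.
\end{itemize}
In both cases the \emph{model chamber} is
$$C'=\Sph^r\cap\big([0,\infty)^m\times\R^{r+1-m}\big).$$
As a manifold with corners, it is the chamber of the linear action of $\W$ on $\Sph^r\subset\R^m\oplus\R^{r+1-m}$. Here $\W$ acts on $\R^m$ by its reflection representation, and trivially on the second summand.

\begin{lem}[Chamber Cobordism]\label{Q}
There is a compact contractible $(r+1)$-manifold with corners $Q$, whose codimension one faces are $C$, $C'$ and $Q_i$, $i\in I$, with the following properties. The faces $C$ and $C'$ are disjoint, and $Q_i$ meets each of them in its $i$-th wall. For every $J\subset I$, the face $Q_J=\bigcap_{j\in J}Q_j$ satisfies
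$$H_*(Q_J,Q_J\cap C)=0=H_*(Q_J,Q_J\cap C').$$
\end{lem}

\begin{proof}
Choose a smooth function $\rho\ge0$ on $C$ which vanishes exactly on $F_0$ and has $d\rho\neq0$ there. Put
$$P=\{(p,t)\in C\times\R:0\le t\le\rho(p)\}.$$
This is a manifold with corners; near $F_0\times\{0\}$ one uses $t$ and $\rho-t$ as two of the coordinates. Its codimension one faces are
$$C=\{t=0\},\qquad P_0=\{t=\rho(p)\},\qquad P_j=\{p\in F_j\}\quad(j\ne0).$$
The intersection $P_J$ of the $P_j$, $j\in J$, meets $C$ in $F_J$. If $0\notin J$, then $P_J$ deformation retracts to $F_J$. If $0\in J$, then $P_J$ is the graph of $\rho$ over $F_{J-\{0\}}$. By \eqref{acyclic}, $P_J$ is acyclic for every $J\subset I$, now including $J=I$.

Choose a point of $P_I-C$, and a chart $[0,\infty)^m\times\R^{r+1-m}$ centered at it and disjoint from $C$. Let $D$ be the part of the closed unit ball in this chart, and let $Q$ be the closure of $P-D$. We put $Q_i=Q\cap P_i$. The new face $Q\cap D$ is $C'$. By excision,
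$$H_*(Q_J,Q_J\cap C')=H_*(P_J,P_J\cap D)=0 .$$

If $J\ne I$, then $Q_J\cap C'$ is contractible, so $Q_J$ is acyclic. Since $Q_J\cap C=F_J$ is acyclic as well, $H_*(Q_J,Q_J\cap C)=0$. The face $Q_I$ is either empty or an orientable cobordism between $Q_I\cap C$ and $Q_I\cap C'$, and there the claim follows by duality.

Finally, $Q$ is acyclic, and $\pi_1(Q)=\pi_1(P)=1$ by van Kampen's theorem. So $Q$ is contractible.
\end{proof}

\begin{lem}[Lifting]\label{X}
There is a compact smooth $\G$ manifold
$$X=(\G\times Q)/\!\sim$$
whose isotropy group is $\L_J$ at the points of $Q$ lying in exactly the $Q_j$, $j\in J$. Its boundary is $M\sqcup N$, where $N$ is a polar $\G$ manifold with chamber $C'$ and sections of constant curvature one.
\end{lem}

\begin{proof}
Label $Q_i\cap Q_j$ by the order of $s_is_j$, and label the walls of $C$ and $C'$ by $2$. By Theorem \ref{corners}(a), this makes $Q$ a reflection orbifold. Its faces $C$ and $C'$ inherit reflection orbifold structures. By the uniqueness in that theorem, they are diffeomorphic to $M/\G$ and $\Sph^r/\W$ respectively.

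Let $\hat Q$ be the double of $Q$ along $C\cup C'$, with an orbifold metric invariant under the involution. Assign the group $\L_J$ to the strata lying in exactly the doubles of the $Q_j$, $j\in J$. These are polar data. Indeed, $Q_J\ne\emptyset$ implies $F_J\ne\emptyset$, and the required representation is the slice representation of $M$ at a point of type $J$, plus a trivial line.

Theorem \ref{recon} gives a closed polar $\G$ manifold $\hat X$ with chamber $\hat Q$. Let $X\subset\hat X$ be the preimage of $Q$. The hypersurfaces $C$ and $C'$ of $\hat Q$ are totally geodesic and perpendicular to the walls. So their preimages meet each slice in an invariant hyperplane, and are smooth hypersurfaces bounding $X$. They are Coxeter polar, with chambers $C$ and $C'$ and isotropy groups $\L_J$. By Theorem \ref{recon}, the first is equivariantly diffeomorphic to $M$. The second, $N$, has a polar metric inducing the round metric on $\Sph^r/\W$.
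\end{proof}

\begin{prop}[h-Cobordism]\label{hcob}
The manifolds $X$ and $N$ are simply connected, and $X$ is an h-cobordism between $M$ and $N$.
\end{prop}

\begin{proof}
Let $Y$ be one of $M$, $X$ and $N$. Its principal stratum is the product of $\G/\H$ with a contractible manifold. The stratum of type $J$ has codimension $|J|+\dim\L_J/\H\ge2|J|$. For $J\ne\emptyset$, this equals two only if $J=\{i\}$ and $\L_i/\H$ is a circle. By transversality, $\pi_1(Y)$ is the quotient of $\pi_1(\G/\H)$ by the normal subgroup generated by these circles. It is thus the same group in all three cases, and it is trivial for $Y=M$.

Now let $E$ be $C$ or $C'$, and let $Y$ be the corresponding boundary component of $X$. By Lemma \ref{Q} and the Mayer--Vietoris sequence, $H_*(A,A\cap E)=0$ for every union $A$ of faces $Q_J$. Writing $Q_J^+=\bigcup_{i\notin J}Q_{J\cup\{i\}}$, we obtain
\begin{equation}\label{strata}
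H_*\big(Q_J,\,Q_J^+\cup(Q_J\cap E)\big)=0 .
\end{equation}

Let $X_s$ be the union of $Y$ and the preimages of all $Q_J$ with $|J|\ge s$. Then $X_0=X$ and $X_{m+1}=Y$. The maps $\G/\L_J\times Q_J\to X$ with $|J|=s$ define a relative homeomorphism onto $(X_s,X_{s+1})$, so that
$$H_*(X_s,X_{s+1})=\bigoplus_{|J|=s}H_*\Big(\G/\L_J\times\big(Q_J,\,Q_J^+\cup(Q_J\cap E)\big)\Big).$$
This vanishes by \eqref{strata} and the K\"unneth formula. Hence $H_*(X,Y)=0$, and Whitehead's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
The action on $N$ has the same groups $\L_i$ as the action on $M$, so it is primitive. Since $N$ is simply connected, Theorem \ref{fgt} shows that it is a sphere or a complex or quaternionic projective space with a linear action. If $n\ge5$, then $M$ is diffeomorphic to $N$ by the h-cobordism theorem.

Otherwise $r=3$ and $d=1$. If $m=r+1$, then \eqref{dim} would give $d\ge3$. So $F_I\neq\emptyset$, and \eqref{dim} gives $m=1$. Thus $C$ is a compact contractible $3$-manifold without corners, and it is diffeomorphic to the disc $C'$ by Perelman's theorem. Theorems \ref{corners}(a) and \ref{recon} show that $M$ is diffeomorphic to $N$ in this case too.
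\end{proof}

\section{Classification and Equivariance}\label{class}

We now assume that $M$ has $\Ric_k>0$ and that $r\ge\max\{3,2k-1\}$, so that $k<r$. By Section \ref{mirrors}, $\W$ is finite, and every $F_J$ with $J\subsetneq I$ has the homology of $C$. By Theorem \ref{prim}, the action is primitive. In particular, $F_I$ consists of fixed points of $\G$.

\begin{lem}[Small Orbits]\label{small}
If $d<k$, then $F_I$ is nonempty and has codimension at most $2k-2$ in $M$.
\end{lem}

\begin{proof}
Suppose that $F_I=\emptyset$, and let $i\in I$. Then $F_{I-\{i\}}$ is a closed manifold of dimension $r-m+1$ with the cohomology of $C$. By Lemma \ref{mirror}, $r-m+1\le k-1$. Now \eqref{dim} gives
$$d\ge m-1\ge r-k+1\ge k,$$
a contradiction. So $F_I\ne\emptyset$, and \eqref{dim} gives $m\le d$. The codimension of $F_I$ in $M$ is $d+m\le2k-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
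If $d\ge k$, then $C$ is a disc by Proposition \ref{disc}. If $k\le2$, then the simply connected manifold $C$ is acyclic by Lemma \ref{mirror}. In either case \eqref{acyclic} holds, and Theorem \ref{E} applies. The remaining assertion is Lemma \ref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Here $F_I=\emptyset$, so $d\ge k$ by Lemma \ref{small}. Hence \eqref{acyclic} holds and $m=r+1$. Thus $C$ has the same labeled nerve as the spherical simplex $C'$.

It suffices to show that all faces of $C$ are discs. Indeed, Theorem \ref{corners}(b) then identifies the orbifolds $C$ and $C'$, and Theorem \ref{recon} identifies $M$ equivariantly with the linear model $N$.

Acyclic faces of dimension at most two are discs. Let $F_S$ be a face of dimension at least three, and put $T=I-S$, so that $|T|\ge4$. By Proposition \ref{disc}, we only need to prove that $\dim\G/\L_S\ge k$.

In case (2) this is assumed. In case (3), we apply \eqref{dim} to $S\subset I-\{j\}$ for some $j\in T$, and get $\dim\G/\L_S\ge|T|-1\ge3\ge k$.

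In case (1), for $j\in T$ let $D_j$ be the set of nodes of the Coxeter diagram that can be joined to $T-\{j\}$ by a path avoiding $j$. Take distinct $j,j'\in T$. A shortest path from any node to $\{j,j'\}$ ends at one of these two nodes and avoids the other. So $D_j\cup D_{j'}=I$, and we may assume that
$$|D_j|\ge\frac{r+1}{2}\ge k.$$
For each node of $D_j$, choose a shortest path in $I-\{j\}$ from it to $T-\{j\}$. These paths have distinct sets of nodes, none of which is contained in $S$. Each is the support of a positive root. They therefore give at least $k$ reflections in $\W_{I-\{j\}}-\W_S$, and \eqref{dim} completes the proof.
\end{proof}

\section{Torus Actions}\label{tori}

For a torus we can apply Theorem \ref{conn} in $M$ rather than in the section. This yields the hypothesis of Proposition \ref{duality} for larger $k$. We use the standard cell decomposition of a moment-angle manifold (see \cite{BP}).

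\begin{proof}[Proof of Theorem \ref{C}]
Since $k<r$ and $k\le d$, the group $\W$ is finite, the walls are connected, the action is primitive, and $C$ is a disc. By Theorem \ref{E} and Proposition \ref{duality}, it suffices to show that
\begin{equation}\label{goal}
H_q(C,F^J)=0\quad\text{for all }q\le a:=\lfloor r/2\rfloor\text{ and all }J\ne\emptyset .
\end{equation}

Here $\H$ is trivial and each $\L_i$ is a circle. If $F_J\neq\emptyset$, then $\L_J$ is a torus of rank $|J|$ by \eqref{dim}. It acts effectively on the $2|J|$-dimensional normal space of its stratum. So it is the standard maximal torus there, and the $\L_j$, $j\in J$, are its coordinate circles. In particular, $M_i=\T^dF_i$ is a codimension two component of the fixed point set of $\L_i$. By Theorem \ref{conn}, the pair $(M,M_i)$ is $(n-k-1)$-connected.

Put $\T^m=\prod_{i\in I}\L_i$, and let
$$Z=(\T^m\times C)/\!\sim,$$
where the $i$-th circle is collapsed over $F_i$. The product map $\T^m\to\T^d$ is onto by primitivity, and it is injective on every isotropy group of $Z$. So its kernel acts freely on $Z$ with quotient $M$. Let $Z_i$ be the preimage of $M_i$ in this principal bundle. Then $(Z,Z_i)$ is also $(n-k-1)$-connected.

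Give each circle the cell structure with one vertex and one edge, and triangulate $C$ as before. The cells of $Z$ are the products $e_J\times\tau$, where $e_J$ is the product of the edges indexed by $J$, and $\tau$ is a simplex not contained in $F^J$. The cellular chain complex therefore splits as
$$C_*(Z)=\bigoplus_{J\subset I}C_{*-|J|}(C,F^J).$$
If $i\in J$, the projection onto the summand $J$ vanishes on $C_*(Z_i)$. Hence the identity of $H_q(C,F^J)$ factors through $H_{q+|J|}(Z,Z_i)$, and
$$H_q(C,F^J)=0\quad\text{for }q+|J|\le n-k-1 .$$

Since $d\ge k+2$, we have $n-k-1\ge r+1\ge2a+1$. This proves \eqref{goal} when $|J|\le a+1$. For larger $J$ we use induction on $|J|$. By Lemma \ref{mv}(2), for $q\le a$ the group $H_q(C,F^J)$ embeds in $H_{q-|J|+1}(C,F_J)$. This group is zero, since its degree is negative.
\end{proof}

\end{document}
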